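\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\HH}{\mathsf H}
\newcommand{\KK}{\mathsf K}
\newcommand{\DD}{\mathsf D}
\newcommand{\ZZ}{\mathsf Z}
\newcommand{\AJ}{\mathsf{AJ}}
\newcommand{\cc}{\mathsf c}
\newcommand{\ee}{\mathsf e}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\V}{\mathbb V}
\newcommand{\Sh}{\mathbb S}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\sgn}{\mathsf{sgn}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
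\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\title{The motive of $\Mbar_{g,n}$ rarely splits multiplicatively}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that only finitely many moduli spaces $\Mbar_{g,n}$ of positive genus admit a multiplicative Chow--K\"unneth decomposition. There is none if $g\geq 1$ and $n\geq 73$, and none for any $n$ if $g$ is large. The failure is already visible in \'etale cohomology: the cohomology complex of $\Mbar_{g,n}$ cannot be split in a way that respects both the cup product and the Galois action.

The obstruction is an explicit homologically trivial cycle $\ZZ$ on $\Mbar_{1,73}$, obtained by pulling back and antisymmetrizing the diagonal of $\Mbar_{1,37}$. To prove that the Abel--Jacobi class of $\ZZ$ is nonzero, we reduce modulo $37$, where the class becomes the canonical divisor of the modular curve $X_0(37)$. No height pairing or $L$-value is needed.
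\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Multiplicative decompositions}

Let $X$ be a smooth proper variety or Deligne--Mumford stack of dimension $d$.\footnote{All proper stacks in the paper have projective coarse spaces. Chow groups have $\Q$-coefficients.} A \emph{Chow--K\"unneth decomposition} of $X$ is a set of orthogonal idempotent correspondences
\[
\pi_0,\ldots,\pi_{2d}\in \CH^d(X\times X)
\]
with sum the diagonal, such that $\pi_i$ acts on cohomology as the projection to $\HH^i(X)$. Let $\mu$ be the small diagonal, viewed as a correspondence from $X\times X$ to $X$. Following Shen and Vial \cite{SV}, the decomposition is \emph{multiplicative} if
\begin{equation}\label{mult}
\mu\circ(\pi_i\otimes\pi_j)=\pi_{i+j}\circ\mu\circ(\pi_i\otimes \pi_j)\qquad\text{for all } i,j\,.
\end{equation}
The motive of $X$ is then a graded algebra, and the Chow ring of $X$ acquires a second grading, as in Beauville's splitting principle \cite{Be}.

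Chow--K\"unneth decompositions are expected to exist always, but multiplicative ones are special. Abelian varieties and $K3$ surfaces have them \cite{BV,SV}. A curve has one exactly when a modified diagonal cycle of Gross and Schoen vanishes \cite{FLV,GS}. We study here the following question.

\begin{question}\label{mainq}
Does $\Mbar_{g,n}$ admit a multiplicative Chow--K\"unneth decomposition?
\end{question}

The answer is yes whenever the motive of $\Mbar_{g,n}$ is a sum of Tate motives. By Keel \cite{Ke}, this holds in genus $0$ for all $n$. By Canning and Larson \cite{CL}, it also holds for a finite list of pairs $(g,n)$ of positive genus. Chow--K\"unneth decompositions of $\Mbar_{g,n}$ for small $g$ and $n$ were studied earlier in \cite{IM}. We are not aware of any pair $(g,n)$ for which a negative answer was known. Our main result settles Question \ref{mainq} for all but finitely many pairs.

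\begin{thm}\label{main}
Suppose either $g\geq 1$ and $n\geq 73$, or $g\geq 15915$ and $n\geq 0$. Then $\Mbar_{g,n}$ has no multiplicative Chow--K\"unneth decomposition over $\C$.
\end{thm}

We will prove a stronger statement, which does not mention algebraic projectors. Let $X$ be defined over a number field $F$, and let
\[
\KK(X)=R\Gamma(X_{\Qb},\Q_\ell)
\]
be the cohomology complex of $X$ in the derived category $\DD(F)$ of $\ell$-adic sheaves on $\mathrm{Spec}\,F$. By Deligne \cite{D1}, there is an isomorphism $\KK(X)\cong\bigoplus_i\HH^i(X)[-i]$. We call such an isomorphism a \emph{multiplicative decomposition} if the associated idempotents $\pi_i$ of $\KK(X)$ satisfy \eqref{mult}, where $\mu$ is now the cup product. The parallel notion for families over a complex base was introduced by Voisin \cite{Vo}.

\begin{thm}\label{galois}
Let $(g,n)$ be as in Theorem \ref{main}, and let $\ell=37$. Then $\KK(\Mbar_{g,n})$ has no multiplicative decomposition over any number field.
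\end{thm}

Theorem \ref{galois} implies Theorem \ref{main}. Indeed, a multiplicative Chow--K\"unneth decomposition over $\C$ involves finitely many cycles and rational equivalences. After spreading out and specializing, we obtain one over a number field, and the projectors then act on $\KK(\Mbar_{g,n})$.

The cochain algebra of $\Mbar_{g,n}$ is formal \cite{DGMS}, and so is the modular operad formed by the spaces $\Mbar_{g,n}$ \cite{GNPR}. By Theorem \ref{galois}, the formality of the cochain algebra cannot be made Galois equivariant in general.

\subsection{The cycle \texorpdfstring{$\ZZ$}{Z}}

For a set of $n$ markings, let
\[
\eps_n=\frac1{n!}\sum_{\tau\in S_n}\sgn(\tau)\,\tau
\]
be the antisymmetrizer. Label the markings of $\Mbar_{1,73}$ by $0,1,\ldots,72$. There are two forgetful maps
\[
p_1,p_2:\Mbar_{1,73}\longrightarrow\Mbar_{1,37}\,,
\]
which retain the markings $(0,1,\ldots,36)$ and $(0,37,\ldots,72)$ respectively. For any stack $Y$, we write $[\Delta_Y]$ for the pushforward of the fundamental class along the diagonal morphism.

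\begin{definition}\label{zdef}
Let $\ZZ\in\CH^{37}(\Mbar_{1,73})$ be the cycle
\[
\ZZ=\eps_{73}\,(p_1,p_2)^*\,(\eps_{37}\times\eps_{37})\,[\Delta_{\Mbar_{1,37}}]\,.
\]
\end{definition}

The cycle $\ZZ$ is defined over $\Q$. It is homologically trivial, since the sign representation occurs in the cohomology of $\Mbar_{1,73}$ only in degree $73$ (see Section \ref{zwit}).

\begin{thm}\label{ajz}
For $\ell=37$, the Abel--Jacobi class
\[
\AJ(\ZZ)\in\HH^1\big(\Q,\HH^{73}(\Mbar_{1,73})(37)\big)
\]
is nonzero.
\end{thm}

A nonzero Abel--Jacobi class does not by itself obstruct multiplicativity, as abelian varieties show. What matters is that $\ZZ$ is built from products of classes of a single cohomological degree. In Section \ref{secobs}, we deduce the case $(g,n)=(1,73)$ of Theorem \ref{galois} from Theorem \ref{ajz}.

\subsection{Path of the proof of Theorem \ref{ajz}}

The proof has three steps. In Section \ref{secint}, we compute $\ZZ$ over the interior $\M_{1,1}$. Only the two elliptic curves with extra automorphisms contribute, and we obtain a combination of Heegner cycles of discriminants $-4$ and $-3$. The class lies in the cohomology of the local system of binary forms of degree $72$.

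Next, since $36$ divides $72$, a binary form of degree $72$ defines a function on $\mathbb P^1(\F_{37})$. Reduction modulo $37$ therefore turns the class into a divisor on $Y_0(37)$. The divisor turns out to be the ramification divisor of the $j$-map, so it is canonical. Its image on the elliptic curve $y^2+y=x^3-x$ is $6$ times a generator of the Mordell--Weil group, and hence is not divisible by $37$.

Finally, we show that a torsion class cannot have such a reduction. The last two steps are carried out in Section \ref{secmod}.

\subsection{Propagation}

The obstruction passes from $\Mbar_{1,73}$ to other moduli spaces along forgetful maps, and along gluing maps which are closed embeddings. Theorem \ref{galois} is proven in this way in Section \ref{sechigh}. The bounds we obtain are surely not optimal. The number $73$ arises only because $X_0(37)$ is a convenient modular curve whose canonical class is not supported on the cusps, even rationally.

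\begin{question}
What is the least $n$ for which $\Mbar_{1,n}$ has no multiplicative Chow--K\"unneth decomposition?
\end{question}

\subsection{Related work}

Our obstruction is an \'etale form of an invariant going back to Carlson, Clemens, and Morgan \cite{CCM}. The Hodge-theoretic version has recently been developed by Magalh\~aes \cite{Ma1,Ma2}, who proves that a multiplicative Chow--K\"unneth decomposition forces the first obstruction to mixed Hodge formality to vanish. Our argument is arithmetic, and we do not prove that the complex Abel--Jacobi class of $\ZZ$ has infinite order.

Petersen, Tavakol, and Yin \cite{PTY} study multiplicativity for the \emph{relative} motive of the universal curve over $\M_g$, where the obstruction is the Gross--Schoen cycle of the fibers. That cycle vanishes in genus $1$ and $2$. The obstruction here comes from the base $\M_{1,1}$ instead.

The cycle $\ZZ$ is a higher weight analogue of the Chow--Heegner points of Darmon, Rotger, and Sols \cite{DRS}. The point of conductor $37$ to which $\ZZ$ reduces is the first example in \cite{DDLR}. The passage from higher weight to weight $2$ modulo $\ell$ is classical \cite{AS}, and Heegner cycles are related to Heegner points in $\ell$-adic families by Howard \cite{Ho} and Castella \cite{Ca}. We prove directly the simple congruence that we need.

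\section{An obstruction to multiplicativity}\label{secobs}

\subsection{Abel--Jacobi classes}

We use continuous \'etale cohomology and the $\ell$-adic derived category \cite{Ek,Ja}. For a stack $X$ over $F$, the notation $\HH^i(X)$ means $\HH^i(X_{\Qb},\Q_\ell)$. Cohomology written with a coefficient sheaf is taken over the indicated base.

A \emph{class of codimension $m$} in an object $K\in\DD(F)$ is a morphism
\[
x:\Q_\ell\longrightarrow K(m)[2m]\,.
\]
We call $x$ \emph{null} if it induces zero on cohomology. The Hochschild--Serre spectral sequence assigns to a null class an element
\[
\AJ(x)\in\HH^1\big(F,\HH^{2m-1}(K)(m)\big)\,.
\]
The construction is additive, and every morphism $f:K\to K'$ satisfies
\begin{equation}\label{funct}
\AJ(f\circ x)=\HH^*(f)_*\,\AJ(x)\,.
\end{equation}
In particular, the right side depends only on the action of $f$ on cohomology.

If $X$ is smooth, a cycle in $\CH^m(X)$ has a class of codimension $m$ in $\KK(X)$. The class is null exactly when the cycle is homologically trivial, and $\AJ$ is then the usual $\ell$-adic Abel--Jacobi map. Cycle classes commute with pullback and proper pushforward. A correspondence between smooth proper stacks $Y$ and $X$ induces a morphism $\KK(Y)\to\KK(X)$, up to shift and twist, which is compatible with its action on cycles. We will omit these shifts and twists from the notation.

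\subsection{Witnesses}

\begin{definition}\label{wit}
Let $X$ be smooth and proper over a number field $F$. A \emph{witness} on $X$ consists of an integer $m$, a smooth proper stack $Y$, a cycle $\gamma$ on $Y\times Y$, and finitely many pairs of correspondences $u_a,v_a$ from $Y$ to $X$, with the following properties.
\begin{enumerate}[(i)]
\item The images of $\HH^*(Y)$ under all the $u_a$ and $v_a$ lie in $\HH^m(X)$. Let $I\subset\HH^*(X)$ be the ideal which these images generate.
\item The cycle $z=\sum_a\Delta_X^*(u_a\times v_a)_*\gamma$ has codimension $m$ and is homologically trivial.
\item The image of $\AJ(z)$ in $\HH^1\big(F,(\HH^{2m-1}(X)/I^{2m-1})(m)\big)$ is nonzero.
\end{enumerate}
\end{definition}

Restriction to an open subgroup is injective on Galois cohomology with $\Q_\ell$-coefficients. Therefore, a witness remains a witness over every finite extension of $F$.

\begin{prop}\label{obs}
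If $X$ has a witness, then $\KK(X)$ has no multiplicative decomposition.
\end{prop}

\begin{proof}
Suppose the idempotents $\pi_i$ satisfy \eqref{mult}. Let
\[
u_a'=(1-\pi_m)u_a\,,\qquad v_a'=(1-\pi_m)v_a\,.
\]
By (i), the morphisms $u'_a$ and $v'_a$ are zero on cohomology. The class of $z$ is $z_0+z_1+z_2$, where
\[
z_0=\sum_a\mu(\pi_mu_a\otimes\pi_mv_a)\gamma\,,\quad
z_1=\sum_a\mu(u_a'\otimes v_a)\gamma\,,\quad
z_2=\sum_a\mu(\pi_mu_a\otimes v'_a)\gamma\,.
\]
Each term of $z_1$ is the image of the null class $(u_a'\otimes1)\gamma$ under the morphism
\[
\mu\circ(1\otimes v_a):\KK(X)\otimes\KK(Y)\longrightarrow\KK(X)\,.
\]
On cohomology, this morphism takes values in $I$. By \eqref{funct}, the class $z_1$ is null and $\AJ(z_1)$ vanishes modulo $I$. The same holds for $z_2$, since $\pi_mu_a$ and $u_a$ agree on cohomology.

Therefore $z_0$ is null, and $\AJ(z_0)$ agrees with $\AJ(z)$ modulo $I$. By \eqref{mult}, we have $z_0=\pi_{2m}z_0$. Since $\pi_{2m}$ kills $\HH^{2m-1}(X)$, equation \eqref{funct} yields $\AJ(z_0)=0$, which contradicts (iii).
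\end{proof}

\subsection{A witness in genus \texorpdfstring{$1$}{1}}\label{zwit}

We require two facts about the cohomology of $\Mbar_{1,n}$.
\begin{enumerate}[(a)]
\item For $n\geq2$, the alternating part $\eps_n\HH^*(\Mbar_{1,n})$ is the cohomology attached to the cusp forms of weight $n+1$ for $\mathrm{SL}_2(\Z)$. It is concentrated in degree $n$ and has Hodge types $(n,0)$ and $(0,n)$. See Consani--Faber \cite{CF}.
\item The even cohomology of $\Mbar_{1,n}$ is spanned by the classes of the strata. See Petersen \cite{Pe}.
\end{enumerate}

\begin{prop}\label{genus1}
Theorem \ref{ajz} implies that $\Mbar_{1,73}$ has a witness for $\ell=37$.
\end{prop}

\begin{proof}
Take $m=37$, $Y=\Mbar_{1,37}$, and $\gamma=[\Delta_Y]$. For $\tau\in S_{73}$, let
\[
u_\tau=\frac{\sgn(\tau)}{73!}\,\tau\circ p_1^*\circ\eps_{37}\,,\qquad
v_\tau=\tau\circ p_2^*\circ\eps_{37}\,.
\]
Then $z=\ZZ$. Properties (i) and (ii) of Definition \ref{wit} follow from (a), applied with $n=37$ and $n=73$ respectively.

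The ideal $I$ is defined in Betti cohomology. It is generated by classes of Hodge types $(37,0)$ and $(0,37)$. By (b), all of $\HH^{36}(\Mbar_{1,73})$ has type $(18,18)$. So $I^{73}$ has types $(55,18)$ and $(18,55)$, and (a) gives $\eps_{73}I^{73}=0$. Hence $\eps_{73}$ factors through $\HH^{73}(\Mbar_{1,73})/I^{73}$. Property (iii) follows, since $\eps_{73}\AJ(\ZZ)=\AJ(\ZZ)\neq0$.
\end{proof}

\section{The cycle \texorpdfstring{$\ZZ$}{Z} over the interior}\label{secint}

\subsection{Powers of the universal elliptic curve}

Let $\M=\M_{1,1}$, viewed as a stack over $\Q$. Let $\E^k\to\M$ be the $k$-fold fiber power of the universal elliptic curve. The stack $\E^k$ parametrizes smooth genus $1$ curves with $k+1$ markings which are allowed to coincide. So $S_{k+1}$ acts on $\E^k$ over $\M$, and $\M_{1,k+1}\subset\E^k$ is the complement of the diagonals.

\begin{lem}\label{open}
The restriction $\eps_{k+1}\CH^*(\E^k)\to\eps_{k+1}\CH^*(\M_{1,k+1})$ is injective.
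\end{lem}

\begin{proof}
By excision, the kernel of restriction is spanned by cycles each supported on a single diagonal. Such a cycle is fixed by a transposition, and is therefore killed by $\eps_{k+1}$.
\end{proof}

\begin{lem}\label{fiber}
Let $E$ be an elliptic curve. On $\HH^*(E^k)$, the idempotent $\eps_{k+1}$ is the projection to the K\"unneth component $\HH^1(E)^{\otimes k}$ followed by the projection to $\Sym^k\HH^1(E)$.
\end{lem}

\begin{proof}
Let $W$ be the standard $k$-dimensional representation of $S_{k+1}$. Then
\[
\HH^*(E^k)=\Lambda^*\big(\HH^1(E)\otimes W\big)\cong\bigoplus_{a,b}\Lambda^aW\otimes\Lambda^bW\,.
\]
The representations $\Lambda^aW$ are irreducible and distinct, and $\Lambda^aW\otimes\sgn\cong\Lambda^{k-a}W$. Hence the sign representation occurs once in each summand with $a+b=k$, and nowhere else. The image of $\eps_{k+1}$ has dimension $k+1$, so it equals $\Sym^k\HH^1(E)\otimes\det W$. The two projections in the statement thus have the same image. Both commute with $\mathrm{SL}(\HH^1(E))$, and $\Sym^k\HH^1(E)$ occurs only once in $\HH^*(E^k)$. So they agree.
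\end{proof}

\subsection{The inertia stack}

Fix elliptic curves $E_4$ and $E_6$ over $\Q$ with $j$-invariants $1728$ and $0$. The geometric automorphism group $\Aut(E_w)$ is cyclic of order $w$. Let
\[
x_w:\mathrm{Spec}\,\Q\longrightarrow\M\,,\qquad i_w:E_w^{72}\longrightarrow\E^{72}
\]
be the classifying map and the corresponding map of the fiber. For $\sigma\in\Aut(E_w)$, let $\Gamma_\sigma\subset E_w^{36}\times E_w^{36}$ be the graph of the diagonal action of $\sigma$.

Let $\Mbar_{1,73}^{\,\circ}\subset\Mbar_{1,73}$ be the preimage of $\M\subset \Mbar_{1,1}$. Contracting rational tails defines a proper $S_{73}$-equivariant morphism
\[
q:\Mbar_{1,73}^{\,\circ}\longrightarrow\E^{72}\,,
\]
which is an isomorphism over $\M_{1,73}$.

\begin{prop}\label{formula}
In $\CH^{37}(\E^{72})$, we have
\[
q_*\big(\ZZ|_{\Mbar^{\,\circ}_{1,73}}\big)=\sum_{w\in\{4,6\}}\frac1w\ i_{w*}\sum_{\substack{\sigma\in\Aut(E_w)\\ \sigma\neq\pm1}}\eps_{73}\,(\eps_{37}\times\eps_{37})\,[\Gamma_\sigma]\,.
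\]
\end{prop}

\begin{proof}
Consider the natural map
\[
\iota:\E^{72}=\E^{36}\times_\M\E^{36}\longrightarrow\E^{36}\times\E^{36}\,.
\]
It is equivariant for $S_{37}\times S_{37}$ and agrees with $(p_1,p_2)$ on $\M_{1,73}$. By Lemma \ref{open}, the left side of the formula equals
\[
\eps_{73}\,(\eps_{37}\times\eps_{37})\,\iota^*[\Delta_{\E^{36}}]\,.
\]

The map $\iota$ is a flat base change of the diagonal of $\M$. Its fiber product with the diagonal of $\E^{36}$ is $\E^{36}\times_\M\mathcal I$, where $\mathcal I$ is the inertia stack of $\M$. Over $\Qb$, the components of $\mathcal I$ are of two types.
\begin{itemize}
\item The automorphisms $\pm1$ give two copies of $\M$. Their contributions to $\iota^*[\Delta_{\E^{36}}]$ carry the excess class $c_1(T_\M)$, which vanishes since $\CH^1(\M)=0$.
\item Each $\sigma\in\Aut(E_w)\smallsetminus\{\pm1\}$ gives a copy of $B\Aut(E_w)$. The copy is reduced, since $\sigma$ acts nontrivially on the tangent line of $\M$. It has the expected dimension, and contributes $\frac1w\, i_{w*}[\Gamma_\sigma]$. \qedhere
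\end{itemize}
\end{proof}

\subsection{A class in the cohomology of a local system}

From now on, $\ell=37$. Let $\Sh$ be the lisse $\Z_\ell$-sheaf on $\M$ with fiber
\[
\Sh_E=\Sym^{72}\HH^1(E,\Z_\ell)(36)\,.
\]
We view $\Sh_E$ as the module of homogeneous polynomials of degree $72$ on the Tate module $T_\ell E$, with values in $\Z_\ell(36)$.

For $\sigma\in\Aut(E_w)\smallsetminus\{\pm1\}$, the Weil pairing defines a quadratic form
\[
Q_\sigma:T_\ell E_w\longrightarrow\Z_\ell(1)\,,\qquad Q_\sigma(v)=\langle\sigma v,v\rangle\,.
\]
We have $Q_{-\sigma}=Q_{\sigma^{-1}}=-Q_\sigma$. Every automorphism of $E_w$ other than $\pm 1$ is of the form $\pm\sigma^{\pm1}$. Therefore
\[
P_w=Q_\sigma^{36}\in\Sh_{E_w}
\]
is independent of $\sigma$, and hence is Galois invariant. Using the Gysin maps of the points $x_w$, we define
\begin{equation}\label{cdef}
\cc=\sum_{w\in\{4,6\}}\frac{w-2}{w}\ x_{w*}(P_w)\ \in\ \HH^2(\M,\Sh(1))\,.
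\end{equation}
The coarse space of $\M$ is an affine curve, and $\ell$ is prime to the orders of the stabilizers. So $\HH^2(\M_{\Qb},\Sh(1))=0$, and $\cc$ has an integral Abel--Jacobi class
\[
\AJ(\cc)\in\HH^1(\Q,T)\,,\qquad T=\HH^1(\M_{\Qb},\Sh(1))\,.
\]

\begin{prop}\label{reduce}
If $\AJ(\ZZ)=0$, then $\AJ(\cc)$ maps to zero in $\HH^1(\Q,T\otimes\Q_\ell)$.
\end{prop}

\begin{proof}
By Lemma \ref{fiber}, the idempotent $\eps_{73}$ cuts out the summand $(\Sh\otimes\Q_\ell)(-36)[-72]$ from the derived pushforward of $\Q_\ell$ along $\E^{72}\to\M$. Restriction, pushforward by $q$, and $\eps_{73}$ therefore define a morphism
\[
f:\KK(\Mbar_{1,73})(37)[74]\longrightarrow R\Gamma\big(\M_{\Qb},\Sh(1)\otimes\Q_\ell\big)[2]\,.
\]

The $\HH^1\otimes\HH^1$ component of the graph of $\sigma$ in $E_w\times E_w$ is, up to sign, the bilinear form $(v,v')\mapsto\langle\sigma v,v'\rangle$. Its image in $\Sym^2$ is $Q_\sigma$. The cycle $\Gamma_\sigma$ is a product of $36$ such graphs. By Lemma \ref{fiber}, the cohomology class of $\eps_{73}(\eps_{37}\times\eps_{37})[\Gamma_\sigma]$ is $\pm Q_\sigma^{36}$. The sign comes from reordering the K\"unneth factors, so it does not depend on $w$ or $\sigma$.

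There are $w-2$ choices of $\sigma$ for each $w$. By Proposition \ref{formula}, the morphism $f$ carries the class of $\ZZ$ to $\pm\cc$. The result follows from \eqref{funct}.
\end{proof}

\section{Non-vanishing modulo \texorpdfstring{$37$}{37}}\label{secmod}

\subsection{The canonical class of \texorpdfstring{$X_0(37)$}{X0(37)}}

Let $A$ be the elliptic curve
\[
t^2+t=s^3-s
\]
of conductor $37$. We will use the following classical facts.
\begin{enumerate}[(a)]
\item The group $A(\Q)$ is infinite cyclic, generated by $R=(0,0)$. We have $3R=(-1,-1)$ and $-3R=(-1,0)$.
\item The curve $X_0(37)$ has genus $2$ and equation
\[
y^2=-x^6-9x^4-11x^2+37\,.
\]
Its rational points are the four points $(\pm1,\pm4)$. Two of them are the cusps, and the difference of the cusps is torsion in the Jacobian.
\item The representation $\mathrm{Gal}(\Qb/\Q)\to\mathrm{GL}(A[37])$ is surjective.
\end{enumerate}
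See Mazur--Swinnerton-Dyer \cite[\S5]{MS} for (a) and (b), and Serre \cite[\S5.5]{Se} for (c).

By substitution, the formula
\[
\phi(x,y)=\Big(-\frac{x^2+3}{4}\,,\ \frac{y-4}{8}\Big)
\]
defines a morphism $\phi:X_0(37)\to A$. It sends the four rational points to $\pm3R$. Since $A(\Q)$ has no torsion, the two cusps have the same image $R_0\in\{\pm3R\}$.

Let $U=Y_0(37)$ be the complement of the cusps. We obtain a Galois equivariant homomorphism
\[
\Phi:\Pic(U_{\Qb})\longrightarrow A(\Qb)\,,\qquad
\sum n_i[y_i]\longmapsto\sum n_i\big(\phi(y_i)-R_0\big)\,.
\]

\begin{lem}\label{canon}
The canonical class $K_U$ satisfies $\Phi(K_U)=\pm6R$. In particular, $\Phi(K_U)\notin 37A(\Q)$.
\end{lem}

\begin{proof}
The two points of $X_0(37)$ over $x=\infty$ form a canonical divisor. Both are sent by $\phi$ to the origin of $A$. Hence $\Phi(K_U)=-2R_0$.
\end{proof}

\subsection{Reduction to weight \texorpdfstring{$2$}{2}}

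\begin{prop}\label{modl}
There is a Galois equivariant homomorphism $\beta:T\to A[\ell]$ for which
\[
\beta_*\AJ(\cc)\neq0\in\HH^1(\Q,A[\ell])\,.
\]
\end{prop}

\begin{proof}
Let $\mathcal U$ be the stack of pairs $(E,C)$, where $C\subset E$ is a subgroup of order $\ell$. The forgetful map $\nu:\mathcal U\to\M$ is finite and \'etale. The coarse space of $\mathcal U$ is $U$. Since $\ell$ is prime to the orders of the stabilizers, pushforward identifies the mod $\ell$ cohomology of $\mathcal U$ with that of $U$.

Let $P\in\Sh_E$, and let $v$ be a generator of a subgroup $C\subset E[\ell]$. The value $P(v)$ lies in $\F_\ell(36)=\F_\ell$. It is independent of the generator, because $\ell-1$ divides $72$. Evaluation thus defines a map of sheaves
\[
\mathrm{ev}:\Sh\longrightarrow\nu_*\F_\ell\,.
\]

We compute the image of $\cc$ in $\HH^2(U,\F_\ell(1))$. We have $Q_\sigma(v)\equiv0$ modulo $\ell$ if and only if $\sigma C=C$. Since $\Aut(E_w)$ is generated by $\sigma$ and $-1$, Fermat's little theorem gives
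\[
\mathrm{ev}(P_w)(C)=
\begin{cases}
0&\text{if $C$ is stable under $\Aut(E_w)$,}\\
1&\text{otherwise.}
\end{cases}
\]
By \eqref{cdef}, the image of $\cc$ is the class of the divisor
\[
D=\sum_{w\in\{4,6\}}\frac{w-2}{w}\sum_{C\text{ not stable}}[(E_w,C)]\,.
\]
The group $\Aut(E_w)/\{\pm1\}$ has prime order $w/2$, so it acts freely on the subgroups which are not stable. Each orbit is a single point of $U$, at which $j:U\to\mathbb A^1$ has ramification index $w/2$. The point appears in $D$ with coefficient
\[
\frac{w-2}{w}\cdot\frac w2=\frac w2-1\,.
\]
The map $j$ has no other ramification on $U$. Therefore $D=\mathrm{div}(dj)$ is a canonical divisor of $U$.

Define $\beta$ to be the composition
\[
T\xrightarrow{\ \mathrm{ev}\ }\HH^1(U_{\Qb},\F_\ell(1))\longrightarrow\Pic(U_{\Qb})[\ell]\xrightarrow{\ \Phi\ }A[\ell]\,.
\]
The last two maps arise by taking the cone of multiplication by $\ell$ in the morphism of complexes of Galois modules
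\[
R\Gamma(U_{\Qb},\mathbb G_m)\longrightarrow\Pic(U_{\Qb})[-1]\xrightarrow{\ \Phi\ }A(\Qb)[-1]\,.
\]
The class of $D$ in $\HH^2(U,\F_\ell(1))$ is the Kummer boundary of $\mathcal O(D)$. Hence $\beta_*\AJ(\cc)$ is, up to sign, the image of $\Phi(K_U)$ under the Kummer injection
\[
A(\Q)/\ell A(\Q)\hookrightarrow\HH^1(\Q,A[\ell])\,.
\]
The image is nonzero by Lemma \ref{canon}.
\end{proof}

\subsection{Torsion classes}

Proposition \ref{modl} does not yet exclude that $\AJ(\cc)$ is a nonzero torsion class. To do so, we use Deligne's description of the cohomology of $\Sh$ \cite{D2}. The Hecke operators split $T\otimes\overline\Q_\ell$ as a direct sum of Galois representations: a character, attached to the Eisenstein series, and one $2$-dimensional representation for each cuspidal eigenform of weight $74$.

\begin{lem}\label{torsion}
Let $\beta:T\to A[\ell]$ be Galois equivariant. Then $\beta_*$ vanishes on the kernel of
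\[
\HH^1(\Q,T)\longrightarrow\HH^1(\Q,T\otimes\Q_\ell)\,.
\]
\end{lem}

\begin{proof}
The matrix $-1$ is a commutator in $\mathrm{GL}_2(\F_\ell)$. By (c), there is a commutator $\rho\in\mathrm{Gal}(\Qb/\Q)$ which acts on $A[\ell]$ as $-1$.

The torsion subgroup of $T$ is a quotient of $\HH^0(\M_{\Qb},\Sh(1)\otimes\Q_\ell/\Z_\ell)$. The latter group consists of the $\mathrm{SL}_2(\Z_\ell)$-invariants in a representation of $\mathrm{GL}_2(\Z_\ell)$, so the Galois action on it is abelian. Hence $\rho$ fixes the torsion of $T$. Since $\rho=-1$ on $A[\ell]$, the map $\beta$ factors through the torsion-free quotient $\overline T$.

On each summand of $T\otimes\overline\Q_\ell$, the commutator $\rho$ has determinant $1$. By Cayley--Hamilton, the operator
\[
\theta=\rho+\rho^{-1}
\]
is a scalar on each summand. So $\theta$ commutes with the Galois action on $\overline T$. We obtain a Galois stable Fitting decomposition
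\[
\overline T=T'\oplus T''\,,
\]
where $\theta+2$ is topologically nilpotent on $T'$ and invertible on $T''$. Since $\theta+2$ kills $A[\ell]$, the map $\beta$ factors through $T'$.

On $T'$, the operator $(\rho-1)^2=\rho\,(\theta-2)$ is invertible, because $\ell\neq2$. Therefore $T'\otimes\Q_\ell/\Z_\ell$ has no nonzero Galois invariants, and
\[
\HH^1(\Q,T')\longrightarrow\HH^1(\Q,T'\otimes\Q_\ell)
\]
is injective. A class in the kernel considered in the statement thus has zero image in $\HH^1(\Q,T')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ajz}]
By Proposition \ref{modl} and Lemma \ref{torsion}, the image of $\AJ(\cc)$ in $\HH^1(\Q,T\otimes\Q_\ell)$ is nonzero. So $\AJ(\ZZ)\neq0$ by Proposition \ref{reduce}.
\end{proof}

\section{Higher genus}\label{sechigh}

\subsection{Transfer of witnesses}

\begin{lem}\label{transfer}
Consider morphisms of smooth proper stacks over a number field,
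\[
B\xleftarrow{\ p\ }N\xrightarrow{\ \xi\ }X\,,
\]
where $\xi$ is a closed embedding. Let $\ee$ be the top Chern class of the normal bundle of $\xi$. Suppose there is a class $\eta\in\CH^*(N)$ for which $p_*(\eta\,\ee^2)$ is a nonzero multiple of $[B]$. If $B$ has a witness, then so does $X$.
\end{lem}

\begin{proof}
We scale $\eta$ so that $p_*(\eta\,\ee^2)=[B]$. Let $(m,Y,\gamma,u_a,v_a)$ be a witness on $B$, with cycle $z$ and ideal $I$. Let $c$ be the codimension of $\xi$. On $X$, we keep $Y$ and $\gamma$, and take
\[
\widetilde m=m+2c\,,\qquad \widetilde u_a=\xi_*p^*u_a\,,\qquad\widetilde v_a=\xi_*p^*v_a\,.
\]
Property (i) of Definition \ref{wit} is clear. Let $\widetilde z$ and $\widetilde I$ be the associated cycle and ideal.

Since $N\times_XN=N$, the excess intersection formula gives
\[
\Delta_X^*(\xi\times\xi)_*\alpha=\xi_*(\ee\cdot\Delta_N^*\alpha)
\]
for every cycle $\alpha$ on $N\times N$. Hence $\widetilde z=\xi_*(\ee\cdot p^*z)$, and property (ii) holds.

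For property (iii), consider the correspondence $r(x)=p_*(\eta\cdot\xi^*x)$ from $X$ to $B$. By the self-intersection and projection formulas,
\[
r(\widetilde z)=z\cdot p_*(\eta\,\ee^2)=z\,.
\]
Similarly, for $b\in\HH^*(B)$ and $x\in\HH^*(X)$,
\[
r(\xi_*p^*b\cdot x)=b\cdot p_*(\eta\,\ee\cdot\xi^*x)\,.
\]
So $r(\widetilde I)\subset I$. By \eqref{funct}, the class $\AJ(\widetilde z)$ modulo $\widetilde I$ maps to $\AJ(z)$ modulo $I$, which is nonzero.
\end{proof}

\begin{rem}
Taking $N=X$ and $\eta$ a power of an ample class, we see that a witness passes from $B$ to any connected smooth projective variety which surjects onto $B$. So Theorem \ref{galois} also holds for every such variety over a number field which surjects onto one of the listed moduli spaces.
\end{rem}

\subsection{Embedded strata}

A gluing map is representable, finite, and unramified. Its fiber over a stable curve is the set of decompositions of the curve of the prescribed type. A gluing map is therefore a closed embedding if no curve has two such decompositions. By a \emph{tail} of a stable curve, we mean one of the two sides of a separating node.

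\begin{lem}\label{emb1}
For $g\geq2$, the gluing map
\[
\Mbar_{1,73}\times\Mbar_{g-1,2}\longrightarrow\Mbar_{g,73}\,,
\]
which attaches the two curves at a single node, is a closed embedding.
\end{lem}

\begin{proof}
Suppose a curve has two distinct separating nodes of the prescribed type. They divide the markings into the same two nonempty sets, so the corresponding genus $1$ tails are nested. The subcurve between the two nodes has genus $0$ and no markings, which contradicts stability.
\end{proof}

\begin{lem}\label{emb2}
Let $h\geq2$, and let $g_1,\ldots,g_{73}$ be integers in $[h,2h)$, any two of which differ by at least $2$. Let $g=1+\sum_i g_i$. Then the gluing map
\[
\Mbar_{1,73}\times\prod_{i=1}^{73}\Mbar_{g_i,1}\longrightarrow\Mbar_g
\]
is a closed embedding.
\end{lem}

\begin{proof}
Let $C$ be the union of a genus $1$ curve $C_0$ and tails $C_1,\ldots,C_{73}$, where $C_i$ has genus $g_i$. Let $C'$ be any tail of $C$ with genus in $[h,2h)$. There are two cases.
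\begin{itemize}
\item The node which cuts off $C'$ lies on some $C_j$ with $j\geq1$. Then $C'\subset C_j$, since the other side of the node has genus at least $72h$.
\item The node is a node of $C_0$. Then $C'$ contains at least one of the tails $C_j$, since $h\geq2$. It contains at most one, since its genus is less than $2h$.
\end{itemize}
In both cases, $C'$ is nested with a unique tail $C_j$, and the genus of $C'$ is at most $g_j+1$. Two disjoint tails with genus in $[h,2h)$ cannot be nested with the same $C_j$: both would lie in $C_j$, while $g_j<2h$.

Now let $C'_1,\ldots,C'_{73}$ be the tails of a second decomposition of $C$. We obtain a permutation $i\mapsto j(i)$ for which $C'_i$ is nested with $C_{j(i)}$ and $g_i\leq g_{j(i)}+1$. Since distinct genera differ by at least $2$, we have $g_i\leq g_{j(i)}$ for all $i$. Hence the permutation is the identity. Nested tails of equal genus on an unmarked stable curve coincide, so $C_i'=C_i$ for all $i$.
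\end{proof}

\subsection{Proof of Theorem \ref{galois}}

By Proposition \ref{obs}, it is enough to construct witnesses. By Theorem \ref{ajz} and Proposition \ref{genus1}, the space $\Mbar_{1,73}$ has one. We will apply Lemma \ref{transfer} three times, using the standard evaluations
\begin{equation}\label{psi}
\int_{\Mbar_{h,1}}\psi_1^{3h-2}=\int_{\Mbar_{h,2}}\psi_1^{3h-1}=\frac1{24^h\,h!}\neq0\,,\qquad h\geq1\,.
\end{equation}

\vspace{5pt}
\noindent\emph{Adding a marking.} Take $N=X=\Mbar_{g,n+1}$ and $B=\Mbar_{g,n}$, with $p$ the forgetful map. Then $\ee=1$, and $\eta=\psi_{n+1}$ pushes forward to $(2g-2+n)[B]$. So a witness on $\Mbar_{g,n}$ yields a witness on $\Mbar_{g,n+1}$.

\vspace{5pt}
\noindent\emph{The case $n=73$.} For $g\geq2$, let $\xi$ be the embedding of Lemma \ref{emb1}, and let $p$ be the projection to $B=\Mbar_{1,73}$. We have $\ee=-\psi-\psi'$, where $\psi$ and $\psi'$ are the cotangent classes at the node on the first and second factor. Let $\eta=(\psi')^{3g-6}$. The class $p_*(\eta\,\ee^2)$ has codimension $0$, and its degree is
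\[
\int_{\Mbar_{g-1,2}}(\psi')^{3g-4}\,,
\]
which is nonzero by \eqref{psi}. After adding markings, we conclude that $\Mbar_{g,n}$ has a witness for all $g\geq1$ and $n\geq73$.

\vspace{5pt}
\noindent\emph{The case $n=0$.} Let $g\geq15915=1+73\cdot218$. We can write
\[
g-1=73(h+72)+r\,,\qquad h\geq146\,,\quad 0\leq r\leq72\,.
\]
Start with the sequence $h,h+2,\ldots,h+144$, and add $1$ to each of the last $r$ terms. The resulting integers $g_1,\ldots,g_{73}$ have sum $g-1$. They satisfy the hypotheses of Lemma \ref{emb2}, since $h+145<2h$. Let $\xi$ be the embedding of that lemma, and let $p$ be the projection to $\Mbar_{1,73}$. With $\psi_i'$ the cotangent class on $\Mbar_{g_i,1}$, we have
\[
\ee=\prod_{i=1}^{73}(-\psi_i-\psi_i')\,.
\]
For $\eta=\prod_i(\psi'_i)^{3g_i-4}$, the class $p_*(\eta\,\ee^2)$ has codimension $0$ and degree
\[
\prod_{i=1}^{73}\int_{\Mbar_{g_i,1}}(\psi_i')^{3g_i-2}\neq0\,.
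\]
Hence $\Mbar_g$ has a witness, and so does $\Mbar_{g,n}$ for every $n$. \qed

\vspace{5pt}
\noindent As explained in the introduction, Theorem \ref{main} follows.

\end{document}
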